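\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed,xspace}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\crefname{fact}{Fact}{Facts}
\crefname{algo}{Algorithm}{Algorithms}

\newcommand{\name}{{\sf Heron}\xspace}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\Dual}{\mathsf{Dual}}

\title{\name: A Provably Near-Efficient False-Name-Proof\\
Multi-Unit Auction via Headroom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidder who can sign up under several names can exploit the VCG auction when
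valuations have complementarities, even if all items are identical.
False-name-proof multi-unit auctions have been designed for twenty-five years.
To our knowledge, none is known to guarantee more than the trivial $1/m$
fraction of the optimal welfare for arbitrary valuations over $m$ units.

We present \name (Headroom-Reserving Option Auction), a deterministic
false-name-proof auction whose welfare is at least $\OPT-2V$, where $V$ is the
largest value of any single bidder. It is therefore asymptotically efficient in
large markets, with no prior, no concavity assumption, and no bound on the
quantity a bidder may want. One biased coin flip turns it into a universally
false-name-proof $3$-approximation on all instances. The new ingredient is
\emph{headroom}: each bidder is priced as though it needed at least as many
units as its largest competitor. This removes demand reduction for all bidders
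but one.

We also prove lower bounds. A loss of order $V$ is unavoidable, even if
incentives need only hold in expectation. For single-minded bidders our
guarantees improve to a loss of $V$ and a ratio of $2$, and both constants are
optimal among universally false-name-proof auctions as $m\to\infty$. Finally,
the coin is necessary: every deterministic false-name-proof auction has ratio at
least $(m+1)/2$, and at least $m$ if bidders can withdraw identities. These two
bounds were previously known for distinct items, under symmetry and an
additional independence axiom. We assume neither.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In an online auction, a new identity costs little more than a new e-mail
address or public key. An auction is \emph{false-name-proof}, or Sybil-proof,
if a bidder can do no better than to submit its true valuation under one name.
Ordinary truthfulness does not imply this~\cite{SYM99,YSM04}. For example,
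suppose that two identical units are sold by the VCG auction, and that one
bidder values the pair at $1$. A rival who values the pair at $0.9$ should lose.
Instead it can open two accounts, bid $1$ for a single unit from each, and take
both units for free.

We study \emph{multi-unit auctions}, in which $m$ identical units are sold to
bidders with arbitrary nondecreasing valuations. Complementarities are common
in this setting. A radio network needs a minimum bandwidth, and a blockchain
transaction is worthless unless all of it fits in the block. If valuations are
concave, VCG is false-name-proof~\cite{SYM99}. If they are not, no
false-name-proof auction is efficient~\cite{SYM99,YSM04}.

A line of work has designed false-name-proof auctions for this
domain~\cite{YSM01,TY03,IYT05,SSIY08}, but has not determined how much
efficiency must be given up. As Zhang et al.~\cite{ZLS26} recently observed,
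the protocol of~\cite{IYT05} was evaluated only by simulation,
and~\cite{SSIY08} left the efficiency loss to future work. The baseline is the
\emph{grand-bundle auction}, which sells all $m$ units as one lot at the second
price and guarantees a $1/m$ fraction of the optimum. The known worst-case
theory~\cite{ICO10,GC12} suggests that little more is possible. This leaves a
basic question:
\begin{quote}
\emph{Can a false-name-proof auction be nearly efficient when identical units
may be complements?}
\end{quote}

\subsection{Our Results and Contributions}

We answer this question affirmatively. Write $\OPT$ for the optimal welfare and
$V$ for the largest value that any one bidder has for the whole supply. Our
auction, \name, has the following properties.

\begin{enumerate}[leftmargin=6mm,itemsep=1pt]
\item {\bf False-name-proofness.} Truthful bidding under one name is a dominant
strategy. This remains so if a bidder may see the outcome and then abandon some
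of its identities without paying for them.
\item {\bf Near-efficiency.} The welfare lost is at most that of two bidders,
however many bidders and units there are.
\item {\bf Simplicity.} The auction is deterministic and prior-free, pays no
subsidies, and runs in quasilinear time.
\end{enumerate}

\begin{theorem}[Near-efficient false-name-proof auction]
\label{thm:intro-main}
For arbitrary valuations over identical units, there is a deterministic
false-name-proof auction with welfare at least $\OPT-2V$, and a universally
false-name-proof randomized auction with expected welfare at least $\OPT/3$.
For single-minded bidders, the guarantees improve to $\OPT-V$ and $\OPT/2$.
\end{theorem}

\paragraph{Headroom as a design principle.}
Splitting is profitable in VCG because a group of identities can jointly
displace a competitor while none of them is charged for it. A known remedy is to
charge, on \emph{every} unit, the price at which the competitors leave enough
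room~\cite{TY03,IYT05}. However, this invites \emph{demand reduction}: a bidder
buys fewer units in order to lower its price. All bidders can do so at once, and
then most of the supply goes unsold.

We withdraw the low prices that cause this. A bidder is offered a price only if
the room left at that price could hold its largest competitor's demand. Setting
this headroom aside costs at most one bidder's value. In return, we prove that at
most one bidder can still gain from demand reduction. Moreover, splitting into
several identities never evades the headroom.

\paragraph{Necessity of the loss.}
The dependence on $V$ in \cref{thm:intro-main} is of the right order, and the
constants for single-minded bidders are optimal.

\begin{theorem}[Limits of false-name-proof auctions]
Even for single-minded bidders, every universally false-name-proof auction has
approximation ratio at least $2-O(1/\sqrt m)$ and worst-case loss at least
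$(1-O(1/\sqrt m))V$. A loss of $\Omega(V)$ remains necessary if
false-name-proofness is required only in expectation.
\end{theorem}

For arbitrary valuations we determine both answers only up to a constant. The
best universal ratio lies between $2-o(1)$ and $3$, and the best loss lies
between $(1-o(1))V$ and $2V$. We leave these gaps open.

\paragraph{Necessity of randomization.}
The additive guarantee says nothing when one bidder dominates the market. We show
that no deterministic auction can handle dominant bidders and large markets
together.

\begin{theorem}[Necessity of randomization]
Every deterministic false-name-proof auction for $m$ identical units has
approximation ratio at least $(m+1)/2$. If identities can be withdrawn, the
optimal deterministic ratio is exactly $m$.
\end{theorem}

\paragraph{Additional results.}
With $d$ kinds of goods and arbitrary valuations, we obtain a universally
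false-name-proof $3d$-approximation, whatever the supplies (\cref{sec:goods}).

\subsection{Comparison with Existing Approaches}

\paragraph{False-name-proof multi-unit auctions.}
The closest works are those of Terada and Yokoo~\cite{TY03} and Iwasaki, Yokoo,
and Terada~\cite{IYT05}. From them we take two ideas: replacing the competitors'
valuations by their concave envelopes, and letting each bidder choose among
uniform-price options on the residual supply. We prove false-name-proofness by
merging identities, as in Yokoo's price-based framework~\cite{Yok03}. The
headroom and the resulting welfare guarantee are new. \Cref{sec:warmup} shows
that without headroom, uniform-price options can lose a factor $\sqrt m$, even
when mixed with the grand-bundle auction.

Single-minded bidders cannot reduce their demand. For them, our upper bounds are
the classical greedy bounds for knapsack (cf.~\cite{MN08}), and our contribution
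is the matching lower bounds.

\paragraph{Worst-case lower bounds.}
Iwasaki et al.~\cite{ICO10} proved the bound $(m+1)/2$ for deterministic
symmetric auctions of $m$ distinct items that satisfy an axiom called
\emph{independence of irrelevant good}. They also attained this ratio for
single-minded bidders. Guo and Conitzer~\cite{GC12} introduced withdrawal and
proved the bound $m$ under the same assumptions. For unrestricted valuations, our
theorem gives both bounds without these assumptions.

Mazorra~\cite{Maz23} proved a linear lower bound for anonymous, upper
semicontinuous, Sybil-proof cost sharing. The idea behind our
\cref{lem:blocking}, that small bidders cannot pool their payments, goes back
to~\cite{ICO10,Maz23}. We replace symmetry by a pigeonhole argument over names,
and we apply the lemma repeatedly to raise the price of entry.

\subsection{Additional Related Work}

\paragraph{Truthful multi-unit auctions.}
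Without false names, VCG is efficient and the main difficulty is
computational~\cite{MN08,DN10}. Demand reduction is a well-studied cause of
inefficiency in uniform-price auctions~\cite{ACP14}. Giving up a bounded number
of bidders in exchange for incentives is in the spirit of McAfee's trade
reduction~\cite{McA92}.

\paragraph{Sybil-proof auctions.}
Pan et al.~\cite{PMSM24} characterize the symmetric, non-wasteful Sybil-proof
auctions for a single item. Shi et al.~\cite{SZCL26} and Zhang et
al.~\cite{ZLS26} give Sybil-proof mechanisms for divisible assets and linear
values with budgets, where complementarities do not arise. Our implementation
uses a device from~\cite{SZCL26}: sort the bids once, and answer each bidder's
counterfactual question by binary search over shared prefix sums.

\section{Model}
\label{sec:model}

There are $m\ge2$ identical units. A \emph{valuation} is a nondecreasing function
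$v:\{0,\dots,m\}\to\mathbb R_{\ge0}$ with $v(0)=0$. The \emph{single-minded}
valuation $(s,w)$ has value $w$ for $s$ or more units and value $0$ otherwise. A
\emph{bid} consists of a name $i\in\mathbb N$ and a valuation $v_i$. A
\emph{profile} is a finite set of bids with distinct names. We write $+$ and $-$
for adding and removing bids.

A deterministic auction maps each profile $P$ to integer quantities $q_i(P)\ge0$
and payments $p_i(P)\ge0$. It must be \emph{feasible}: $\sum_iq_i(P)\le m$. We do
not require anonymity.

\subsection{Strategy Space and Utility}

A bidder with true valuation $v$ faces a profile $O$ of other bids. It may submit
any profile $I$ whose names are unused in $O$. It then obtains utility
\begin{equation}
  v\Bigl(\sum_{j\in I}q_j(O+I)\Bigr)-\sum_{j\in I}p_j(O+I).
  \label{eq:utility}
\end{equation}
If \emph{withdrawal} is allowed, the bidder may also keep only a subset of $I$
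after the auction has run. Both sums in~\eqref{eq:utility} then range over that
subset.

\subsection{Desired Properties}

\begin{enumerate}[label=(\arabic*),leftmargin=8mm,itemsep=1pt]
\item {\bf False-name-proofness (FNP).} For every $O$ and $v$, submitting the
single bid $v$ under any unused name maximizes~\eqref{eq:utility} over all $I$.
Taking $|I|=1$ gives truthfulness, and taking $I=\varnothing$ gives individual
rationality. If this holds even with withdrawal, the auction is \emph{FNPW}.

A randomized auction is \emph{universally} FNP (or FNPW) if it is a fixed
distribution over deterministic FNP (or FNPW) auctions. It is \emph{FNP in
expectation} if truthful bidding maximizes the expectation
of~\eqref{eq:utility}, which is a weaker requirement.

\item {\bf Welfare.} The welfare is $\SW=\sum_iv_i(q_i)$. Let $\OPT$ be its
maximum over feasible allocations, and let $V=\max_iv_i(m)$. An auction has
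\emph{ratio} $\alpha$ if $\mathbb E[\SW]\ge\OPT/\alpha$ on every profile. It has
\emph{loss} $\gamma V$ if $\mathbb E[\SW]\ge\OPT-\gamma V$ on every profile.
\end{enumerate}

\subsection{Basic Facts}
\label{sec:facts}

\paragraph{Segments.}
Let $\bar v_j$ be the least concave function on $[0,m]$ that dominates $v_j$. It
is piecewise linear, its vertices are integers, and it agrees with $v_j$ at its
vertices. The \emph{segments} of bid $j$ are the maximal linear pieces of
$\bar v_j$ that have positive slope. The \emph{length} of a segment is the number
of units it spans. For a unit price $\lambda\ge0$, let $d_j(\lambda)$ be the
total length of $j$'s segments whose slope strictly exceeds $\lambda$.

\paragraph{Cuts.}
Given a profile, sort all of its segments by nonincreasing slope, breaking ties
by name, and number them $1,\dots,K$. A \emph{cut} is an integer
$k\in\{0,\dots,K\}$. Define:
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
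\item $\lambda_k$, the slope of segment $k+1$, with $\lambda_K=0$;
\item $D_j(k)$, the total length of $j$'s segments among the first $k$;
\item $T(k)=\sum_jD_j(k)$.
\end{itemize}
As $k$ grows, the price $\lambda_k$ weakly falls and each demand $D_j(k)$ weakly
rises. Cuts let us treat ties in a consistent way.

\begin{fact}[Demand]
\label{fct:demand}
For every bid $j$, price $\lambda\ge0$, and cut $k$:
\begin{enumerate}[label=(\alph*),leftmargin=8mm,itemsep=1pt]
\item $d_j(\lambda)$ is the smallest maximizer of $v_j(q)-\lambda q$.
\item $D_j(k)$ maximizes $v_j(q)-\lambda_kq$. In particular,
$\lambda_kD_j(k)\le v_j(D_j(k))\le V$.
\item $d_j(\lambda_k)\le D_j(k)$. If $k<K$ and $\lambda<\lambda_k$, then
$d_j(\lambda)\ge D_j(k+1)$.
\item $v_j(q)<v_j(D_j(k))$ for all $q<D_j(k)$.
\end{enumerate}
\end{fact}
\begin{proof}
Both $d_j(\lambda)$ and $D_j(k)$ are vertices of $\bar v_j$. The slope of
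$\bar v_j$ exceeds $\lambda$ to the left of $d_j(\lambda)$ and is at most
$\lambda$ to its right. It is positive and at least $\lambda_k$ to the left of
$D_j(k)$, and at most $\lambda_k$ to its right. Since $v_j\le\bar v_j$, with
equality at vertices, (a), (b), and (d) follow. Part (c) holds because the
segments are sorted by slope.
\end{proof}

\paragraph{An upper bound on welfare.}
For $\lambda\ge0$, let
\[
  \Dual(\lambda):=\lambda m+\sum_j\max_q\{v_j(q)-\lambda q\},
  \qquad
  \OPT^*:=\inf_{\lambda\ge0}\Dual(\lambda).
\]
Every feasible allocation has welfare at most $\Dual(\lambda)$, so
$\OPT\le\OPT^*$. By \cref{fct:demand}(b), every cut $k$ satisfies
\begin{equation}
  \OPT^*\le\Dual(\lambda_k)=\sum_jv_j(D_j(k))+\lambda_k\bigl(m-T(k)\bigr).
  \label{eq:dual}
\end{equation}

\paragraph{The grand-bundle auction.}
This auction gives all units to a bid with the largest $v_i(m)$ and charges the
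second largest such value (zero if there is no other bid). Its welfare is $V$, so
its ratio is $m$. It is FNPW. Indeed, identities that obtain any unit pay at
least $t=\max_{j\in O}v_j(m)$, while truthful bidding earns $\max\{0,v(m)-t\}$.

\section{Warmup: Uniform-Price Options}
\label{sec:warmup}

We begin with the option auction of~\cite{IYT05}, written in sealed-bid form.
A bidder facing $O$ may buy any number $q$ of units at the unit price
\begin{equation}
  \mu_O(q):=\min\Bigl\{\lambda\ge0:\ \sum_{j\in O}d_j(\lambda)+q\le m\Bigr\},
  \label{eq:option}
\end{equation}
and it receives its favorite option.

\paragraph{Intuition.}
Take any group of identities, and consider the member with the lowest unit price.
At that price, the other members demand at least what they actually bought. So
the outsiders leave room there for the whole group, and a single identity could
have bought the group's units at that price. We make this precise in
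\cref{lem:merge}.

\paragraph{Where the welfare goes.}
The weakness of~\eqref{eq:option} is that it offers very low prices on very small
quantities.

\begin{fact}[Demand reduction]
Let $m=\ell^2$ with $\ell\ge2$. There is a profile on which the option auction and
the grand-bundle auction both have welfare $V=\OPT/\sqrt m$.
\end{fact}
\begin{proof}
Take $\ell$ bidders with valuation $(1+1/\ell)\min\{q,\ell\}$ and one
single-minded bidder $(\ell-1,\ell-1)$. Then $V=\ell+1$ and $\OPT=\ell(\ell+1)$.

The competitors of each of the first $\ell$ bidders demand $m-1$ units at every
price below $1$. Such a bidder can therefore take one unit for free, with utility
$1+1/\ell$. Any larger quantity costs at least $1$ per unit and gives utility at
most $1$. So it takes one unit. The single-minded bidder faces the unit price
$1+1/\ell$ and buys nothing. The welfare is $\ell+1$.
\end{proof}

\section{The Full Mechanism}
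\label{sec:mechanism}

\paragraph{Intuition and proof challenges.}
In the example above, a bidder who wants $\ell$ units is tempted by a gap of one
unit. We would like to hide every gap that is too small for the bidder. But the
menu cannot depend on the bidder's own report. A fixed threshold does not work
either, because it must be small when all demands are small and large when they
are large.

We use the largest \emph{competing} demand as the threshold. This is large enough
for everyone except the largest bidder. Two things then need proof. First, false
names now affect the threshold, and they must not help. Second, the identity of
the largest bidder changes with the price, so it is not obvious that there is only
one exception.

\paragraph{Detailed description.}
A bidder facing $O$ is quoted, for $q\in\{0,\dots,m\}$ units, the unit price
\begin{equation}
  \Lambda_O(q):=\min\Bigl\{\lambda\ge0:\
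  \sum_{j\in O}d_j(\lambda)+\max\bigl\{q,\ \max_{j\in O}d_j(\lambda)\bigr\}\le m\Bigr\}.
  \label{eq:price}
\end{equation}
A maximum over no bids is $0$. The minimum exists because each $d_j$ is a
nonincreasing, right-continuous step function that vanishes for large $\lambda$.
Clearly, $\Lambda_O(q)$ is nondecreasing in $q$, and it does not decrease when
bids are added to $O$.

To break ties, we express this price in terms of cuts. For a bid $i$ in a profile
$P$, define its \emph{load} and its \emph{headroom} by
\[
  L_i(k):=\sum_{j\ne i}D_j(k),\qquad H_i(k):=\max_{j\ne i}D_j(k).
\]
Let $k_i(q)$ be the largest cut $k$ such that
\begin{equation}
  L_i(k)+\max\{q,H_i(k)\}\le m.
  \label{eq:room}
\end{equation}
The cut $0$ satisfies~\eqref{eq:room}, and the left side is nondecreasing in both
$k$ and $q$. Hence $k_i(q)$ is well defined and nonincreasing in $q$. We say that
$q$ is \emph{covered} for $i$ if $q\le D_i(k_i(q))$.

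\begin{mdframed}
\begin{algo}[\name]
Given a profile $P$, do the following for every bid $i$.
\begin{enumerate}[leftmargin=6mm,itemsep=1pt]
\item \emph{Quote:} let $U_i(q):=v_i(q)-q\,\Lambda_{P-i}(q)$.
\item \emph{Allocate:} among the covered maximizers of $U_i$, keep those of
largest value $v_i(q)$, and let $q_i$ be the smallest of them.
\item \emph{Charge:} let $p_i:=q_i\,\Lambda_{P-i}(q_i)$.
\end{enumerate}
\end{algo}
\end{mdframed}

In the example of \cref{sec:warmup}, each of the first $\ell$ bidders now has
headroom $\ell$. The free unit disappears, each of them buys $\ell$ units at price
$1$, and the outcome is optimal.

\begin{theorem}[Main theorem]
\label{thm:main}
\name is well defined, feasible, and FNPW. On every profile its welfare is at
least $\OPT^*-2V$, and on single-minded profiles it is at least $\OPT^*-V$.
\end{theorem}

\Cref{sec:proofs} proves the first sentence, and \cref{sec:welfare} proves the
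second.

\section{Proofs for the Mechanism}
\label{sec:proofs}

\subsection{Well-Formedness}

\begin{lemma}
\label{lem:wellformed}
For every bid $i$ and quantity $q$, we have $\Lambda_{P-i}(q)=\lambda_{k_i(q)}$.
Moreover, the smallest maximizer of $U_i$ is covered.
\end{lemma}
\begin{proof}
Let $k=k_i(q)$. By \cref{fct:demand}(c) and~\eqref{eq:room}, the price $\lambda_k$
satisfies the inequality in~\eqref{eq:price}. If $k=K$, then $\lambda_k=0$ is the
least such price. Otherwise~\eqref{eq:room} fails at $k+1$, so by
\cref{fct:demand}(c) the inequality in~\eqref{eq:price} fails for every
$\lambda<\lambda_k$. This proves the first claim.

Now let $q$ be the smallest maximizer of $U_i$. Put $\lambda=\Lambda_{P-i}(q)$ and
$d=d_i(\lambda)$. If $d<q$, then $\Lambda_{P-i}(d)\le\lambda$, and
\cref{fct:demand}(a) gives
\[
  U_i(d)\ge v_i(d)-\lambda d\ge v_i(q)-\lambda q=U_i(q).
\]
This contradicts the choice of $q$. Hence
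$q\le d_i(\lambda_{k_i(q)})\le D_i(k_i(q))$.
\end{proof}

Thus the allocation step always has a quantity to choose.

\subsection{Feasibility and False-Name-Proofness}

Both properties follow from one lemma.

\begin{lemma}[Merging lemma]
\label{lem:merge}
Let $J$ be a nonempty subset of a profile $P$, and let $Q=\sum_{j\in J}q_j$. Then
$Q\le m$ and $\sum_{j\in J}p_j\ge Q\,\Lambda_{P-J}(Q)$.
\end{lemma}
\begin{proof}
Choose $i\in J$ that maximizes $k_i(q_i)$, and let $k=k_i(q_i)$. For every
$j\in J$, the quantity $q_j$ is covered and $k_j(q_j)\le k$. Therefore
\[
  q_j\le D_j(k)\qquad\text{and}\qquad p_j=q_j\lambda_{k_j(q_j)}\ge q_j\lambda_k .
\]
Let $L$ and $H$ be the sum and the maximum of $D_j(k)$ over $j\in P-J$. Then
$L_i(k)\ge L+Q-q_i$ and $H_i(k)\ge H$. Applying~\eqref{eq:room} to $i$ gives
\[
  m\ \ge\ L+(Q-q_i)+\max\{q_i,H\}\ \ge\ L+\max\{Q,H\}.
\]
So $Q\le m$. Since $d_j(\lambda_k)\le D_j(k)$, the same inequality shows that
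$\Lambda_{P-J}(Q)\le\lambda_k$. Hence
$\sum_{j\in J}p_j\ge Q\lambda_k\ge Q\,\Lambda_{P-J}(Q)$.
\end{proof}

\paragraph{Feasibility.}
Apply the lemma with $J=P$.

\paragraph{False-name-proofness.}
Fix a bidder with valuation $v$ who faces $O$. Under any name, truthful bidding
earns $\max_q\{v(q)-q\,\Lambda_O(q)\}$, which is nonnegative. Suppose instead that
it submits $I$ and keeps $J\subseteq I$. If $J$ is empty, it earns $0$. Otherwise
it receives some quantity $Q\le m$ and pays at least
\[
  Q\,\Lambda_{O+I-J}(Q)\ \ge\ Q\,\Lambda_O(Q).
\]
Its utility is thus at most $v(Q)-Q\,\Lambda_O(Q)$. So \name is FNPW.

\subsection{Efficient Implementation}

Suppose that each bid is a nonempty list of (quantity, value) pairs, and that
$v_i(q)$ is the largest value listed for a quantity at most $q$, or $0$ if there is
none. Let $N$ be the total number of pairs.

\begin{fact}
\name can be computed with $O(N\log^2N)$ arithmetic operations and comparisons.
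\end{fact}
\begin{proof}
The envelopes and the sorted segments take $O(N\log N)$ operations. In one sweep
over the cuts, record $T(k)$ and the two largest demands with their owners. A
binary search among $i$'s segments gives $D_i(k)$, and hence $L_i(k)$ and
$H_i(k)$. A further binary search over the cuts gives $k_i(q)$ in $O(\log^2N)$
operations.

It suffices to examine $q=0$ and the listed quantities. Indeed, if $q$ is a
covered maximizer and $v_i(q-1)=v_i(q)$, then $q-1$ is also a covered maximizer,
so $q$ is not chosen.
\end{proof}

\section{Social Welfare}
\label{sec:welfare}

\subsection{At Most One Bidder Reduces Its Demand}

Write $k_i:=k_i(0)$ for the largest cut with $L_i(k)+H_i(k)\le m$. Then
$\lambda_{k_i}$ is the lowest unit price that $i$ is offered. Call $i$ a
\emph{price taker} if $T(k_i)\le m$, which means that its entire demand fits at
this price. Otherwise call $i$ a \emph{price maker}.

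\begin{lemma}
\label{lem:taker}
Every price taker $i$ receives $q_i=D_i(k_i)$.
\end{lemma}
\begin{proof}
Let $D=D_i(k_i)$. Both $L_i(k_i)+D$ and $L_i(k_i)+H_i(k_i)$ are at most $m$. So
$k_i(D)=k_i$, and $D$ is covered. Every quantity costs at least $\lambda_{k_i}$
per unit, so $D$ maximizes $U_i$ by \cref{fct:demand}(b). Every covered $q$
satisfies $q\le D_i(k_i(q))\le D$. By \cref{fct:demand}(d), the allocation step
chooses $D$.
\end{proof}

\begin{lemma}[Headroom lemma]
\label{lem:headroom}
There is at most one price maker.
\end{lemma}
\begin{proof}
Suppose that $i\ne j$ are both price makers, with $k_j\le k_i$. Since
\[
  L_j(k_j)+D_j(k_j)=T(k_j)>m\ge L_j(k_j)+H_j(k_j),
\]
we have $D_j(k_j)>H_j(k_j)$. It follows that
\[
  D_i(k_j)\le H_j(k_j)<D_j(k_j)\le H_i(k_j).
\]
Therefore
\[
  T(k_j)=L_i(k_j)+D_i(k_j)\le L_i(k_j)+H_i(k_j)\le L_i(k_i)+H_i(k_i)\le m .
\]
This contradicts the assumption that $j$ is a price maker.
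\end{proof}

\subsection{The Additive Guarantee}

We now finish the proof of \cref{thm:main}.

\paragraph{Arbitrary valuations.}
Let $k$ be the largest cut such that $q_j\ge D_j(k)$ for every price taker $j$.
The cut $0$ has this property. By \cref{lem:headroom},
\[
  \sum_jv_j(D_j(k))\le\SW+V .
\]
In view of~\eqref{eq:dual}, it remains to show that $\lambda_k(m-T(k))\le V$. If
$k=K$, this holds because $\lambda_K=0$.

Otherwise, segment $k+1$ belongs to a price taker $i$ with $q_i<D_i(k+1)$. By
\cref{lem:taker}, $k_i\le k$, and so $L_i(k+1)+H_i(k+1)>m$. Segment $k+1$ is $i$'s
own, so $L_i$ and $H_i$ take the same values at $k$ and at $k+1$. Thus
\[
  m-T(k)\le m-L_i(k)<H_i(k).
\]
The headroom $H_i(k)$ is either $0$ or some bidder's demand at cut $k$. Hence
$\lambda_kH_i(k)\le V$ by \cref{fct:demand}(b). We conclude that
$\OPT^*\le\SW+2V$.

\paragraph{Single-minded valuations.}
Now let $k$ be the largest cut such that $q_j\ge D_j(k)$ for \emph{every} bid $j$.
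Then $\sum_jv_j(D_j(k))\le\SW$, and again it suffices to show that
$\lambda_k(m-T(k))\le V$. Assume that $k<K$. Segment $k+1$ is the only segment of
some bid $i$, whose valuation $(s,w)$ has $w>0$. We have $\lambda_k=w/s$ and
$q_i<s$.

We claim that $k_i(s)\le k$. If not, then $s$ is covered and its unit price is at
most $w/s$, so $U_i(s)\ge0$. Smaller quantities have utility at most $0$, and
larger ones cost at least as much as $s$. Hence $s$ is a covered maximizer of value
$w$, which contradicts $q_i<s$.

So~\eqref{eq:room} fails for $q=s$ at cut $k+1$. As before, this gives
$m-T(k)<\max\{s,H_i(k)\}$. Both $\lambda_ks=w$ and $\lambda_kH_i(k)$ are at most
$V$. Hence $\OPT^*\le\SW+V$. \qed

\subsection{A Constant Approximation}

The grand-bundle auction obtains exactly $V$, the quantity that measures \name's
loss.

\begin{theorem}[Constant approximation]
\label{thm:constant}
Run \name with probability $1/3$ and the grand-bundle auction otherwise. This
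auction is universally FNPW and has expected welfare at least $\OPT^*/3$. With a
fair coin, the expected welfare on single-minded profiles is at least $\OPT^*/2$.
\end{theorem}
\begin{proof}
Both auctions are FNPW. By \cref{thm:main}, the expected welfare is at least
$\frac13(\OPT^*-2V)+\frac23V$ in the first case, and at least
$\frac12(\OPT^*-V)+\frac12V$ in the second.
\end{proof}

\begin{remark}[The analysis of \name is tight]
Let $m=2\ell$ with $\ell\ge2$. Take $m-1$ bidders $(1,1)$, and one bidder who has
value $1$ for $1\le q<\ell$ and value $\ell+\frac12$ for $q\ge\ell$. The large
bidder takes one unit for free. Its demand and the headroom together leave room for
only one small bidder. Thus $\SW=2$, while $\OPT=2V-\frac12$. A better constant
requires a different auction.
\end{remark}

\section{Restrictions on False-Name-Proof Auctions}
\label{sec:restrictions}

All arguments in this section and the next use only single-minded bids. They
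therefore apply even to auctions that accept no other bids.

\subsection{Additional Preliminaries and Notation}

Fix a deterministic FNP auction. Set $\kappa=1$ if it is FNPW, and $\kappa=2$
otherwise. A bid \emph{wins} if it receives at least one unit. The \emph{entry
price} of a profile $O$ is
\[
  \pi(O):=\inf\Bigl\{\sum_{j\in I}p_j(O+I)\ :\
  \text{$I$ uses names unused in $O$, and some bid of $I$ wins}\Bigr\}\in[0,\infty].
\]

\begin{fact}[Entry price]
\label{fct:entry}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=8mm,itemsep=1pt]
\item If $x>\pi(O)$, then a bid $(1,x)$ added to $O$ under any unused name wins and
pays exactly $\pi(O)$.
\item A bid $j\in P$ that does not win pays nothing. If it wins, then
$\pi(P-j)\le v_j(m)$.
\item If the auction is FNPW, then $\pi(O)\le\pi(O+W)$ for every $W$.
\end{enumerate}
\end{fact}
\begin{proof}
For (a), FNP guarantees this bidder utility at least $x-\pi(O)>0$. So it wins and
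pays at most $\pi(O)$, and by definition it cannot pay less. Part (b) follows from
individual rationality, since a winner $j$ has $\pi(P-j)\le p_j\le v_j(m)$.

For (c), suppose that $\pi(O+W)<x<\pi(O)$. A truthful bidder $(1,x)$ facing $O$
earns at most $0$. It could instead submit $W$ together with further bids that win
for less than $x$, and then withdraw $W$. This earns positive utility, a
contradiction.
\end{proof}

\subsection{Small Bidders Cannot Pool Their Payments}

We first show that a small bidder cannot ride along with a higher bidder, except
possibly for one choice of that bidder's name.

\begin{lemma}[Two-name lemma]
\label{lem:twoname}
Let $j\in R$ satisfy $v_j(m)<\pi(R-j)/\kappa$, and let $x>v_j(m)$. There is at most
one unused name $a$ such that $j$ wins when the bid $(1,x)$ is added to $R$ under
the name $a$.
\end{lemma}
\begin{proof}
If $j$ wins in $R+a$, then $\pi(R-j+a)\le v_j(m)$ by \cref{fct:entry}(b). When
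$\kappa=1$, this already contradicts \cref{fct:entry}(c).

When $\kappa=2$, suppose that $j$ wins for two names $a\ne a'$. Then $\pi(R-j+a)$
and $\pi(R-j+a')$ are both at most $v_j(m)<x$. By \cref{fct:entry}(a), in the
profile $R-j+a+a'$ both new bids win, and each pays at most $v_j(m)$. Hence
$\pi(R-j)\le2v_j(m)$, a contradiction.
\end{proof}

\begin{lemma}[Blocking lemma]
\label{lem:blocking}
Suppose that $v_j(m)<\pi(O)/\kappa$ for every $j\in I$. Then $\pi(O+I)\ge\pi(O)$,
and no bid of $I$ wins in $O+I$.
\end{lemma}
\begin{proof}
We use induction on $|I|$; the empty case is trivial. By the induction hypothesis,
$\pi(O+I-j)\ge\pi(O)$ for every $j\in I$. By \cref{fct:entry}(b), no bid of $I$
wins in $O+I$.

Suppose that $\pi(O+I)<\pi(O)$. Choose $x$ larger than $\pi(O+I)$ and larger than
every $v_j(m)$ with $j\in I$. \Cref{lem:twoname} applies to $R=O+I$ and each
$j\in I$. Since there are infinitely many names, we can add $(1,x)$ under a name
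$a$ for which no bid of $I$ wins. The bids of $I$ then pay nothing, while $a$ wins
and pays $\pi(O+I)$. So $I+a$ obtains a unit for less than $\pi(O)$, which
contradicts the definition of $\pi(O)$.
\end{proof}

\subsection{Lower Bounds for Universally False-Name-Proof Auctions}

\begin{theorem}
\label{thm:universal}
Let $m\ge4$ and $x=\sqrt{3/m}$. If a universally FNP auction has ratio $\alpha$ on
single-minded profiles, then $\alpha\ge2/(1+x)$. If it has loss $\gamma V$ on them,
then $\gamma\ge(1-x)/(1+x)$.
\end{theorem}
\begin{proof}
Let $B$ be the bid $(m,1)$ under a fixed name. Let $P_1$ consist of $B$ and one bid
$(1,x)$. Let $P_2$ consist of $B$ and $m$ bids $(1,x/3)$. Both profiles have $V=1$.
Their optimal welfares are $1$ and $mx/3=1/x$, respectively.

Consider any deterministic FNP auction, with welfare $\SW_1$ on $P_1$ and $\SW_2$
on $P_2$. If $\pi(\{B\})<x$, then the small bid wins in $P_1$ and leaves too few
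units for $B$, so $\SW_1=x$. If $\pi(\{B\})\ge x$, then by \cref{lem:blocking} no
small bid wins in $P_2$, so $\SW_2\le1$. In either case,
\[
  \SW_1+x\,\SW_2\le1+x .
\]
The same inequality holds in expectation for any distribution over such auctions.
A ratio of $\alpha$ therefore requires $2/\alpha\le1+x$. A loss of $\gamma V$
requires $(1-\gamma)+x(1/x-\gamma)\le1+x$, that is, $\gamma(1+x)\ge1-x$.
\end{proof}

\section{Impossibility without Randomization}
\label{sec:deterministic}

The argument above gives only a bound of order $\sqrt m$ for deterministic
auctions, because the auction may choose an entry price near $1/\sqrt m$. To reach
a linear bound, we feed the entry price back into the instance. Adding blocked
bidders raises the optimum. This forces up the entry price, which in turn blocks
bidders with still higher values.

\begin{theorem}[Impossibility without randomization]
\label{thm:deterministic}
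Every deterministic FNP auction has ratio at least $(m+1)/2$, and every
deterministic FNPW auction has ratio at least $m$.
\end{theorem}
\begin{proof}
Suppose that the auction has ratio $\alpha<1+(m-1)/\kappa$. We may assume that
$\alpha>1$. Choose $\theta<1/\kappa$ such that
\[
  g:=\frac{\theta(m-1)}{\alpha-1}>1 .
\]
Let $B$ be the bid $(m,1)$, and call bids of the form $(1,w)$ \emph{unit bids}. A
profile $P$ is \emph{$(c,r)$-blocked} if
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
\item it consists of $B$ and unit bids of value less than $c/\kappa$; and
\item $\pi(P-J)\ge c$ for every set $J$ of at most $r$ unit bids.
\end{itemize}

\paragraph{The starting profile.}
We have $\pi(\{B\})\ge1/\alpha$. Otherwise, some unit bid of value below $1/\alpha$
would win against $B$, and the welfare would be below $\OPT/\alpha$. Thus $\{B\}$
is $(1/\alpha,r)$-blocked for every $r$.

\paragraph{Raising the entry price.}
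Let $P$ be $(c,r+1)$-blocked. Form $P'$ by adding $m+r$ unit bids of value
$\theta c$. We claim that $P'$ is $(gc,r)$-blocked.

First, $P'$ is $(c,r+1)$-blocked. To see this, remove any $r+1$ or fewer unit bids,
and apply \cref{lem:blocking} with $O$ equal to what remains of $P$ and $I$ equal
to the remaining new bids.

Now let $J$ be a set of at most $r$ unit bids, put $R=P'-J$, and suppose that
$\pi(R)<gc$. Choose $x$ with $\max\{\pi(R),c\}<x<gc$. Every unit bid $j\in R$ has
$v_j(m)<c/\kappa\le\pi(R-j)/\kappa$ and $v_j(m)<x$. By \cref{lem:twoname}, we can
add $(1,x)$ to $R$ under a name for which no unit bid of $R$ wins. The new bid
wins, so $B$ gets no value and the welfare is $x$. But $R$ contains at least $m$
bids of value $\theta c$, so
\[
  \OPT\ge x+(m-1)\theta c=x+(\alpha-1)gc>\alpha x .
\]
This contradicts the ratio, and the claim follows.

\paragraph{Iterating gives a contradiction.}
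Fix $t\ge1$. Start from the $(1/\alpha,t+1)$-blocked profile $\{B\}$ and apply the
claim $t$ times. The result is $(g^t/\alpha,1)$-blocked and contains unit bids of
value $\theta g^{t-1}/\alpha$. By \cref{fct:entry}(b), no unit bid wins in this
profile, so the welfare is at most $1$. For large $t$, the optimum exceeds
$\alpha$, a contradiction.
\end{proof}

The grand-bundle auction is FNPW and has ratio $m$, so the second bound is exact.

\begin{remark}[Distinct items]
Consider an auction for $m$ distinct items that accepts all monotone valuations.
Restrict it to valuations that depend only on the number of items, and count the
items it allocates. This gives a multi-unit auction with the same incentive and
welfare guarantees. Hence \cref{thm:universal,thm:deterministic} also apply to
combinatorial auctions.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACP14} L.~Ausubel, P.~Cramton, M.~Pycia, M.~Rostek, and M.~Weretka.
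Demand reduction and inefficiency in multi-unit auctions.
\emph{Review of Economic Studies}, 2014.
\bibitem{DN10} S.~Dobzinski and N.~Nisan.
Mechanisms for multi-unit auctions. \emph{JAIR}, 2010.
\bibitem{GC12} M.~Guo and V.~Conitzer.
False-name-proofness with bid withdrawal. arXiv:1208.6501.
\bibitem{ICO10} A.~Iwasaki, V.~Conitzer, Y.~Omori, Y.~Sakurai, T.~Todo, M.~Guo,
and M.~Yokoo. Worst-case efficiency ratio in false-name-proof combinatorial
auction mechanisms. \emph{AAMAS}, 2010.
\bibitem{IYT05} A.~Iwasaki, M.~Yokoo, and K.~Terada.
A robust open ascending-price multi-unit auction protocol against false-name bids.
\emph{Decision Support Systems}, 2005.
\bibitem{Maz23} B.~Mazorra. On the optimality of Shapley value mechanism for
funding public excludable goods under Sybil strategies. arXiv:2312.17058.
\bibitem{McA92} R.~P.~McAfee. A dominant strategy double auction.
\emph{Journal of Economic Theory}, 1992.
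\bibitem{MN08} A.~Mu'alem and N.~Nisan. Truthful approximation mechanisms for
restricted combinatorial auctions. \emph{Games and Economic Behavior}, 2008.
\bibitem{PMSM24} M.~Pan, B.~Mazorra, C.~Schlegel, and A.~Mamageishvili.
On Sybil-proof mechanisms. arXiv:2407.14485.
\bibitem{SSIY08} Y.~Sakurai, Y.~Saito, A.~Iwasaki, and M.~Yokoo.
Beyond quasi-linear utility: strategy/false-name-proof multi-unit auction
protocols. \emph{IAT}, 2008.
\bibitem{SYM99} Y.~Sakurai, M.~Yokoo, and S.~Matsubara. A limitation of the
generalized Vickrey auction in electronic commerce: robustness against false-name
bids. \emph{AAAI}, 1999.
\bibitem{SZCL26} E.~Shi, M.~Zhang, H.~Chung, and Y.~Li. Otter: a provably
MEV-resilient automated market maker via surplus redistribution.
arXiv preprint, September 2026.
\bibitem{TY03} K.~Terada and M.~Yokoo. False-name-proof multi-unit auction
protocol utilizing greedy allocation based on approximate evaluation values.
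\emph{AAMAS}, 2003.
\bibitem{Yok03} M.~Yokoo. Characterization of strategy/false-name proof
combinatorial auction protocols: price-oriented, rationing-free protocol.
\emph{IJCAI}, 2003.
\bibitem{YSM01} M.~Yokoo, Y.~Sakurai, and S.~Matsubara.
Robust multi-unit auction protocol against false-name bids. \emph{IJCAI}, 2001.
\bibitem{YSM04} M.~Yokoo, Y.~Sakurai, and S.~Matsubara. The effect of false-name
bids in combinatorial auctions: new fraud in internet auctions.
\emph{Games and Economic Behavior}, 46:174--188, 2004.
\bibitem{ZLS26} C.~Zhang, Y.~Li, E.~Shi, M.~Zhang, L.~Xia, and Q.~Han.
Sybil-proofness of generalized adaptive clinching and implications for blockchain
mechanism design. arXiv:2610.36629.
\end{thebibliography}

\appendix

\section{Why Allow a Loss of Order $V$?}

One might hope to avoid the loss by requiring FNP only in expectation. A
quantitative version of the splitting example of~\cite{SYM99,YSM04} rules this
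out.

\begin{theorem}
No auction that is FNP in expectation has loss $V/49$, even on single-minded
profiles.
\end{theorem}
\begin{proof}
Let $\delta=1/7$, and suppose that the loss is $\delta^2V$. Fix the bid $B=(m,1)$.
Every profile below has $V=1$. We compare two strategies of a bidder with true
valuation $(m,1)$ who faces $B$.

\paragraph{Truthful bidding earns at most $2\delta$.}
A bid $(m,1-\delta)$ receives all units with probability at most $\delta$, since
this event loses $\delta$ in welfare. A truthful bidder of that type thus earns at
most $\delta$. It could imitate the type $(m,1)$, whose value for any outcome is
higher by at most $\delta$. So the type $(m,1)$ earns at most $2\delta$ by bidding
truthfully.

\paragraph{Splitting earns more.}
Suppose that the bidder submits $(1,1)$ and $(m-1,1)$. The optimum is $2$, and the
welfare is at most $1$ unless both bids get their quantities. So with probability
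at least $1-\delta^2$, the bidder receives all $m$ units.

Now lower the value of either one of these bids to $\delta$. The optimum becomes
$1+\delta$, and the welfare is at most $1$ unless the lowered bid gets its
quantity. So it does get its quantity with probability at least $1-\delta$. By
individual rationality, it pays at most $\delta$ in expectation. A bidder of value
$1$ in its place could therefore secure utility $1-2\delta$. By truthfulness, each
of the two original bids pays at most $2\delta$ in expectation.

Splitting thus earns at least $1-\delta^2-4\delta=20/49$, which exceeds
$2\delta=14/49$. This contradicts FNP in expectation.
\end{proof}

\section{Several Kinds of Goods}
\label{sec:goods}

Suppose that there are $d$ goods, with supplies $m_1,\dots,m_d\ge1$. Valuations are
arbitrary monotone functions of the vector of quantities, with value $0$ for the
empty bundle.

\begin{theorem}
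There is a universally FNPW auction with ratio $3d$.
\end{theorem}
\begin{proof}
Let $M=2m_1\cdots m_d$. We sell $M$ identical shares, where $q$ shares entitle the
holder to the bundle $z(q)=(\lfloor qm_g/M\rfloor)_{g\le d}$. Run the auction of
\cref{thm:constant} on the valuations $v'_j(q)=v_j(z(q))$.

Coordinatewise, $\sum_jz(q_j)\le z(\sum_jq_j)$. Hence the allocation is feasible.
The same inequality shows that a bidder values its identities' bundles at no more
than $v'$ of their total number of shares. So the auction is universally FNPW.

Let $(a_j)$ be an optimal allocation, and put $q_j=\max_gMa_{jg}/m_g$. This is an
integer between $0$ and $M$. We have $z(q_j)\ge a_j$ and $\sum_jq_j\le dM$. For
every $\lambda\ge0$,
\[
  \OPT\le\sum_jv'_j(q_j)\le\lambda dM+\sum_j\max_q\{v'_j(q)-\lambda q\}
  \le d\cdot\Dual(\lambda),
\]
where $\Dual$ refers to the market for shares. Thus that market has
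$\OPT^*\ge\OPT/d$, and \cref{thm:constant} completes the proof.
\end{proof}

\end{document}
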